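\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CF{{\mathcal F}}
\newcommand\CI{{\mathcal I}}
\newcommand\BBR{{\mathbb R}}
\newcommand\Fg{{\mathfrak g}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\ad{\operatorname{ad}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Inductive freeness of arrangements of ideal type]
{Inductive freeness of arrangements of ideal type:\\ a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

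\begin{abstract}
In 2016 R\"ohrle showed that the arrangement $\CA_\CI$ attached to an ideal $\CI$ of positive roots is inductively free, leaving $6178$ ideals in type $E_8$ undecided. Cuntz, R\"ohrle and Schauenburg later settled these. Both arguments rest on the classification of root systems and on machine computations.

We give a short proof of the full result, exponents included, which needs neither. We place the $\CA_\CI$ in a larger family, indexed by points of certain affine spaces. Moving such a point to a suitable wall produces a deletion and a restriction inside the family. The same argument shows that every restriction of a Weyl arrangement is inductively free.
\end{abstract}

\maketitle

\section{Introduction}

Weyl arrangements are among the best understood hyperplane arrangements, yet some of their properties have only been verified one type at a time. Inductive freeness is a case in point. In this paper we prove it uniformly for Weyl arrangements and for all their subarrangements of ideal type.

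\subsection{Ideals in $\Phi^+$}
Let $\Phi$ be a reduced crystallographic root system, possibly reducible, which spans a Euclidean space $V$ of dimension $n$. Fix positive roots $\Phi^+$ with base $\Pi$ and height function $\hgt$. Write $\alpha\preceq\beta$ if $\beta-\alpha$ is a sum of positive roots or zero. A subset $\CI$ of $\Phi^+$ is an \emph{ideal} if it is closed upwards under $\preceq$. Put
\[
\CI^c:=\Phi^+\setminus\CI,\qquad
\lambda_j:=|\{\alpha\in\CI^c\mid \hgt(\alpha)=j\}|,\qquad s:=\lambda_1 .
\]
The $\lambda_j$ form a partition, see Lemma \ref{lem:partition}. The parts $m_1^\CI,\ldots,m_s^\CI$ of its dual are the \emph{ideal exponents} of $\CI$. So each $j\ge1$ occurs $\lambda_j-\lambda_{j+1}$ times among them.

\subsection{Arrangements of ideal type}
For a root $\alpha$ let $H_\alpha:=\alpha^\perp$. These hyperplanes make up the \emph{Weyl arrangement} $\CA(\Phi)$. Sommers and Tymoczko \cite{ST06} introduced its subarrangements \emph{of ideal type}
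\[
\CA_\CI:=\{H_\alpha\mid\alpha\in\CI^c\}.
\]
Their conjecture that every $\CA_\CI$ is free was proved uniformly by Abe, Barakat, Cuntz, Hoge and Terao \cite[Thm.~1.1]{ABCHT}.

Inductive freeness is a stronger property, see Definition \ref{def:indfree}. Barakat and Cuntz \cite{BC12} established it for $\CA(\Phi)$ with the help of a computer. R\"ohrle \cite[Thm.~1.15]{Roe17} obtained it for all $\CA_\CI$ apart from $6178$ ideals in type $E_8$. His proof combines an induction along modular elements, a separate treatment of type $D_n$, tables for the exceptional types, and computer checks by Hoge. Cuntz, R\"ohrle and Schauenburg \cite{CRS19} completed type $E_8$ by a further computation, and they asked for a uniform proof \cite[Rem.~1.5(d)]{CRS19}. Our aim is to supply one.

\begin{theorem}
\label{thm:main}
For every ideal $\CI$ in $\Phi^+$, the arrangement $\CA_\CI$ is inductively free, and $\exp\CA_\CI=\{0^{n-s},m_1^\CI,\ldots,m_s^\CI\}$.
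\end{theorem}

\subsection{A larger family of arrangements}
The obstacle to a direct induction is that a restriction of $\CA_\CI$ need not be of ideal type, cf.~\cite[Rem.~2.3]{CRS19}. We therefore enlarge the class.

\begin{defn}
\label{def:ABx}
A subset $B$ of $\Phi$ is a \emph{partial base} if it is a base of the root system $\Phi_B:=\Phi\cap\BBR B$. We allow $B=\varnothing$, and $B$ need not lie in $\Phi^+$. Put
\[
X_B:=B^\perp,\qquad E_B:=\{x\in V\mid(\beta,x)=1\text{ for all }\beta\in B\}.
\]
For $x\in E_B$, define an arrangement in $X_B$ by
\[
\CA(B,x):=\{H_\alpha\cap X_B\mid \alpha\in\Phi,\ |(\alpha,x)|<1\}.
\]
\end{defn}

If $\alpha\in\Phi_B$, then $(\alpha,x)$ is the height of $\alpha$ with respect to $B$, a non-zero integer. So the roots with $|(\alpha,x)|<1$ lie outside $\BBR B$, and the members of $\CA(B,x)$ are indeed hyperplanes of $X_B$.

\begin{theorem}
\label{thm:ABx}
The arrangement $\CA(B,x)$ is inductively free for every partial base $B$ and every $x\in E_B$.
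\end{theorem}

Each $\CA_\CI$ has the form $\CA(\varnothing,x)$, which leads to Theorem \ref{thm:main}. A different choice of $B$ and $x$ recovers another computer assisted result from \cite{BC12}.

\begin{corollary}
\label{cor:hereditary}
The restriction of $\CA(\Phi)$ to any intersection of its hyperplanes is inductively free.
\end{corollary}

The idea of the proof is to move $x$ inside $E_B$ until, at a point $z$, exactly one hyperplane $H_\gamma\cap X_B$ drops out. The deletion is then $\CA(B,z)$ and the restriction is $\CA(B\cup\{\gamma\},z)$. The point may cross walls of Weyl chambers on the way. Accordingly, we compare the exponents of these two arrangements using heights in the positive system determined by $z$.

\begin{remarks}
(i). The proof relies only on textbook facts about arrangements, root systems, polyhedra and $\mathfrak{sl}_2$. In particular, it does not use the freeness of $\CA_\CI$. That theorem follows from our argument, as does the freeness of restrictions of Weyl arrangements, due to Orlik and Terao \cite{OT93} and proved uniformly by Douglass \cite{Dou99}.

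(ii). Three of our auxiliary statements are known, and we include their proofs. Lemma \ref{lem:partition} is \cite[Prop.~3.1]{ST06}. We replace the case by case check given there by a standard use of Kostant's principal $\mathfrak{sl}_2$ \cite{Kos59}. Lemma \ref{lem:shi} is part of Shi's correspondence between ideals and dominant regions of the Shi arrangement \cite{Shi97}. Proposition \ref{prop:chi} is \cite[Cor.~1.4]{ABCHT}, where it is deduced from freeness. Our direct proof of it is related to the local-global formula for heights \cite[Thm.~4.1]{ABCHT}.

(iii). Definition \ref{def:ABx} also has precursors. Intersections of hyperplanes of roots of equal height, and restrictions to them, occur in \cite{ABCHT} and \cite{MR21}. Sommers \cite{Som05} showed that every antichain in $\Phi^+$ is conjugate to a subset of $\Pi$, and so is a partial base. The $E_B$ are the simplest of the residual subspaces of Heckman and Opdam \cite{HO97}. To our knowledge, their use for inductive freeness is new.

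(iv). A second topic of \cite{Roe17} is the conjecture of Sommers and Tymoczko on the Poincar\'e polynomial of an ideal. It was proved in \cite{AHMMS} and is not considered here.
\end{remarks}

In \S\ref{sect:prelims} we collect the background. The characteristic polynomials of $\CA_\CI$ and of $\CA(B,z)$, for $z$ on no reflecting hyperplane, are computed in \S\ref{sect:chi}. In \S\ref{sect:indfree} we find the hyperplane to be deleted and prove the results stated above. Our standard references are \cite{Bou68} for root systems and \cite{OT92} for arrangements.

\section{Recollections and Preliminaries}
\label{sect:prelims}

\subsection{Hyperplane arrangements}
An arrangement $\CA$ is a finite set of linear hyperplanes in a real vector space. If $X$ is an intersection of members of $\CA$, then the \emph{restriction} of $\CA$ to $X$ is $\CA^X:=\{H\cap X\mid H\in\CA,\ X\not\subseteq H\}$. A choice of $H_0\in\CA$ gives the \emph{triple} $(\CA,\CA',\CA'')$, where $\CA':=\CA\setminus\{H_0\}$ and $\CA'':=\CA^{H_0}$.

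The characteristic polynomial of $\CA=\{H_j\mid j\in J\}$ is given by Whitney's formula \cite[\S2.3]{OT92}:
\begin{equation}
\label{eq:whitney}
\chi(\CA,t)=\sum_{S\subseteq J}(-1)^{|S|}\,t^{\dim\bigcap_{j\in S}H_j}.
\end{equation}
The list of the $H_j$ may contain repetitions. Indeed, if $H_i=H_j$ with $i\ne j$, then the terms with $i\in S$ cancel in pairs.

\subsection{Inductively free arrangements}
An arrangement $\CA$ is \emph{free} if its module of logarithmic derivations is free. The degrees of a homogeneous basis then form the multiset $\exp\CA$. By Terao's addition theorem, the arrangements in the next definition are free, see \cite[Thm.~4.51, Def.~4.53]{OT92}.

\begin{defn}
\label{def:indfree}
The \emph{inductively free} arrangements are generated by two rules. Every empty arrangement is inductively free. If $(\CA,\CA',\CA'')$ is a triple in which $\CA'$ and $\CA''$ are inductively free and $\exp\CA''\subseteq\exp\CA'$, then $\CA$ is inductively free.
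\end{defn}

For a free arrangement $\CA$, Terao's factorization theorem \cite[Thm.~4.137]{OT92} states that
\begin{equation}
\label{eq:factor}
\chi(\CA,t)=\prod_{d\in\exp\CA}(t-d).
\end{equation}
Hence the condition $\exp\CA''\subseteq\exp\CA'$ in Definition \ref{def:indfree} says that $\chi(\CA'',t)$ divides $\chi(\CA',t)$.

\subsection{Root systems}
For any subspace $U$ of $V$, the set $\Psi=\Phi\cap U$ is a root system in its span. We use the following facts about such $\Psi$, see \cite[Ch.~VI, \S1]{Bou68}.
\begin{itemize}
\item[(R1)] If $\alpha,\beta\in\Psi$ and $(\alpha,\beta)>0$, then $\alpha-\beta\in\Psi\cup\{0\}$. In particular, distinct members of a base have non-positive inner product.
\item[(R2)] If $x\in V$ is orthogonal to no root of $\Psi$, then $\{\alpha\in\Psi\mid(\alpha,x)>0\}$ is a positive system. Its base consists of the positive roots which are not sums of two positive roots.
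\item[(R3)] If $\Psi^+$ is a positive system and $\rho=\frac12\sum_{\gamma\in\Psi^+}\gamma^\vee$, where $\gamma^\vee=2\gamma/(\gamma,\gamma)$, then the height of $\alpha\in\Psi$ with respect to $\Psi^+$ is $(\alpha,\rho)$.
\end{itemize}
We call $z\in V$ \emph{regular} if it is orthogonal to no root of $\Phi$. In that case $\Phi_z^+$ denotes the positive system of $\Phi$ given by (R2), and $\hgt_z$ its height function.

\subsection{Two facts on ideals}

\begin{lemma}
\label{lem:partition}
If $\CI^c\ne\varnothing$, then $n\ge\lambda_1>\lambda_2\ge\lambda_3\ge\cdots$.
\end{lemma}

\begin{proof}
The roots of height $1$ and $2$ in $\CI^c$ correspond to the vertices and edges of a non-empty subgraph of the Coxeter graph. That graph is a forest, so $n\ge\lambda_1>\lambda_2$.

Let $\Fg$ be the complex semisimple Lie algebra with root system $\Phi$ and Chevalley generators $e_\sigma,h_\sigma,f_\sigma$ for $\sigma\in\Pi$. Write $\sum_{\gamma\in\Phi^+}\gamma^\vee=\sum c_\sigma\sigma^\vee$, and put $e=\sum c_\sigma e_\sigma$, $h=\sum c_\sigma h_\sigma$ and $f=\sum f_\sigma$. By (R3), $h$ acts on the root space $\Fg_\alpha$ by $2\hgt(\alpha)$, and so $(e,h,f)$ is an $\mathfrak{sl}_2$-triple. Thus $\ad f$ is injective on every eigenspace of $\ad h$ with positive eigenvalue. Let $M_j$ be the sum of the $\Fg_\alpha$ with $\alpha\in\CI^c$ of height $j$. Since $\CI^c$ is closed downwards, $\ad f$ maps $M_{j+1}$ into $M_j$ for $j\ge1$. Hence $\lambda_{j+1}\le\lambda_j$.
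\end{proof}

\begin{lemma}
\label{lem:shi}
For each ideal $\CI$ there is an $x\in V$ with $\CA_\CI=\CA(\varnothing,x)$.
\end{lemma}

\begin{proof}
If $\CI=\varnothing$, take $x=0$. Otherwise it suffices to find an $x$ having positive inner product with all simple roots and with all differences $\alpha-\beta$, where $\alpha\in\CI$ and $\beta\in\CI^c\cup\{0\}$. For we may then scale $x$ so that $\min_{\alpha\in\CI}(\alpha,x)=1$, which gives $0<(\beta,x)<1$ for all $\beta\in\CI^c$.

Suppose there is no such $x$. Then $0$ is in the convex hull of these finitely many vectors. As they lie in the root lattice, we obtain a relation
\[
\alpha_1+\cdots+\alpha_p+\sigma_1+\cdots+\sigma_r=\beta_1+\cdots+\beta_p
\]
with $p+r>0$, $\alpha_i\in\CI$, $\sigma_i\in\Pi$ and $\beta_i\in\CI^c\cup\{0\}$. Choose one with $(p,r)$ lexicographically minimal. The left side is non-zero, so $p\ge1$ and the two sides have positive inner product. Hence some $\beta_i$ has positive inner product with a summand on the left.

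If this summand is $\sigma_k$, then $\beta_i-\sigma_k\in\CI^c\cup\{0\}$ by (R1). Subtracting $\sigma_k$ from both sides lowers $r$. If it is $\alpha_k$, then $\alpha_k-\beta_i$ is a positive root, by (R1) and because $\alpha_k\not\preceq\beta_i$. Subtracting $\beta_i$ from both sides and writing $\alpha_k-\beta_i$ as a non-empty sum of simple roots lowers $p$. Both cases contradict minimality.
\end{proof}

\section{Characteristic polynomials}
\label{sect:chi}

We begin with $\CA_\CI$. The point of the proof is that, on either side of the first equality below, all coefficients but one are determined by the subsystems of smaller rank.

\begin{proposition}
\label{prop:chi}
For every ideal $\CI$ in $\Phi^+$,
\[
\chi(\CA_\CI,t)=t^n\prod_{\alpha\in\CI^c}\frac{t-\hgt(\alpha)}{t-\hgt(\alpha)+1}
=t^{n-s}\prod_{i=1}^s(t-m_i^\CI).
\]
\end{proposition}

\begin{proof}
The middle expression telescopes to $t^{n-\lambda_1}\prod_{j\ge1}(t-j)^{\lambda_j-\lambda_{j+1}}$, which gives the second equality. Put $J:=\CI^c$ and $q:=1/t$. By \eqref{eq:whitney}, the first equality amounts to
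\begin{equation}
\label{eq:q}
\sum_{S\subseteq J}(-1)^{|S|}q^{\dim\BBR S}
=\prod_{\alpha\in J}\Bigl(1-\frac{q}{1-(\hgt(\alpha)-1)q}\Bigr).
\end{equation}
We prove this by induction on $n$. It is trivial for $J=\varnothing$, so let $J\ne\varnothing$. The right side equals $\prod_{j\ge1}(1-jq)^{\lambda_j-\lambda_{j+1}}$. By Lemma \ref{lem:partition}, this is a polynomial of degree at most $n$ which vanishes at $q=1$. The same is true of the left side. So it suffices to compare the coefficients of $q^k$ for $k<n$.

We consider real functions on the set of all subspaces $U$ of $V$. For a subspace $Y$, let $\delta_Y(U)$ be $1$ if $Y\subseteq U$ and $0$ otherwise. Let $\CF_k$ be the linear span of the $\delta_Y$ with $\dim Y\le k$; it contains the constants. These spaces have two properties.
\begin{itemize}
\item[(a)] $\CF_k\CF_l\subseteq\CF_{k+l}$, because $\delta_Y\delta_Z=\delta_{Y+Z}$.
\item[(b)] If $\varphi\in\CF_{n-1}$ vanishes at every proper subspace, then $\varphi=0$. Otherwise write $\varphi=\sum c_Y\delta_Y$ with all $Y$ proper, and take $Y$ minimal with $c_Y\ne0$. Then $\varphi(Y)=c_Y\ne0$, a contradiction.
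\end{itemize}

For each $U$, the set $J\cap U$ is the complement of an ideal in the positive system $\Phi^+\cap U$ of $\Phi\cap U$. Let $P(U)$ and $Q(U)$ be the left and right sides of \eqref{eq:q} for these data. By (R3), the height of a root $\alpha\in J\cap U$, computed in $\Phi\cap U$, is the value at $U$ of
\[
\eta_\alpha:=\frac12\sum_{\gamma\in\Phi^+}(\alpha,\gamma^\vee)\,\delta_{\BBR\gamma}\in\CF_1 .
\]
Therefore, as power series in $q$ whose coefficients are functions of $U$,
\[
P=\sum_{S\subseteq J}(-1)^{|S|}\delta_{\BBR S}\,q^{\dim\BBR S},
\qquad
Q=\prod_{\alpha\in J}\Bigl(1-\sum_{j\ge1}\delta_{\BBR\alpha}\,(\eta_\alpha-1)^{j-1}q^j\Bigr).
\]
By (a), the coefficient $\varphi_k$ of $q^k$ in $P-Q$ lies in $\CF_k$. By induction, $\varphi_k$ vanishes at every proper subspace. So (b) gives $\varphi_k(V)=0$ for $k<n$, as required.
\end{proof}

The corresponding formula in the larger family follows by inclusion and exclusion.

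\begin{corollary}
\label{cor:chi}
Let $B$ be a partial base and let $z\in E_B$ be regular. Then
\[
\chi(\CA(B,z),t)=\frac{\chi(\CA(\varnothing,z),t)}{\prod_{\beta\in B}\bigl(t-\hgt_z(\beta)+1\bigr)} .
\]
\end{corollary}

\begin{proof}
Let $J:=\{\alpha\in\Phi\mid 0<(\alpha,z)<1\}$, a set disjoint from $B$. For $D\subseteq B$, let $\chi_D$ be the characteristic polynomial of the arrangement $\{H_\alpha\mid\alpha\in J\cup D\}$ in $V$. So $\chi_\varnothing=\chi(\CA(\varnothing,z),t)$. By \eqref{eq:whitney},
\[
\chi_D=\sum_{T\subseteq D}\ \sum_{S\subseteq J}(-1)^{|S|+|T|}\,t^{\dim(S\cup T)^\perp}.
\]
In the alternating sum over all $D$, only the terms with $T=B$ survive. Using \eqref{eq:whitney} again, we get
\[
\sum_{D\subseteq B}(-1)^{|D|}\chi_D
=\sum_{S\subseteq J}(-1)^{|S|}\,t^{\dim(S\cup B)^\perp}
=\chi(\CA(B,z),t).
\]

The function $\alpha\mapsto(\alpha,z)$ is strictly increasing on the poset $\Phi_z^+$ and equals $1$ on $B$. Hence each $J\cup D$ is the complement of an ideal in $\Phi_z^+$. Proposition \ref{prop:chi}, applied to this positive system, gives
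\[
\chi_D=\chi_\varnothing\prod_{\beta\in D}a_\beta,
\qquad\text{where } a_\beta:=\frac{t-\hgt_z(\beta)}{t-\hgt_z(\beta)+1}.
\]
So the alternating sum also equals $\chi_\varnothing\prod_{\beta\in B}(1-a_\beta)$, which is the claimed expression.
\end{proof}

\section{Inductive freeness of $\CA(B,x)$ and $\CA_\CI$}
\label{sect:indfree}

Let $B$ be a partial base and let $x\in E_B$. Define
\begin{align*}
\Gamma_B&:=\{\gamma\in\Phi\setminus B\mid B\cup\{\gamma\}\text{ is a partial base}\},\\
\Gamma_B(x)&:=\{\gamma\in\Gamma_B\mid(\gamma,x)\ge1\}.
\end{align*}
Let $\rho_B$ be half the sum of the coroots of $\Phi_B$ that are positive with respect to $B$. It is a non-negative combination of $B$. So (R3) and (R1) give
\begin{equation}
\label{eq:rho}
\rho_B\in E_B\qquad\text{and}\qquad(\gamma,\rho_B)\le0\ \text{ for all }\gamma\in\Gamma_B .
\end{equation}
Our first lemma says that $\Gamma_B(x)$ lists the hyperplanes missing from $\CA(B,x)$.

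\begin{lemma}
\label{lem:missing}
The map $\gamma\mapsto H_\gamma\cap X_B$ is a bijection from $\Gamma_B(x)$ onto $\CA(\Phi)^{X_B}\setminus\CA(B,x)$.
\end{lemma}

\begin{proof}
Let $K\in\CA(\Phi)^{X_B}$. Then $\Psi:=\Phi\cap K^\perp$ is a root system of rank $|B|+1$ containing $\Phi_B$. The roots $\alpha$ with $H_\alpha\cap X_B=K$ are exactly those in $\Psi\setminus\Phi_B$. Since the roots in $\Phi_B$ take non-zero integer values at $x$, we have $K\notin\CA(B,x)$ if and only if
\begin{equation}
\label{eq:large}
|(\alpha,x)|\ge1\quad\text{for all }\alpha\in\Psi .
\end{equation}

Suppose $K=H_\gamma\cap X_B$ with $\gamma\in\Gamma_B(x)$. Then $B\cup\{\gamma\}$ is a base of $\Psi$ whose members all have value at least $1$ at $x$. So \eqref{eq:large} holds. Moreover, $B\cup\{\gamma\}$ is the base of $\Psi$ which (R2) attaches to $x$, so $\gamma$ is determined by $K$.

Conversely, suppose that \eqref{eq:large} holds. Then $x$ determines a positive system of $\Psi$, in which any sum of two positive roots has value at least $2$. The members of $B$ have value $1$, so they are simple, by (R2). Hence the base has the form $B\cup\{\gamma\}$. Then $\gamma\in\Gamma_B(x)$ and $K=H_\gamma\cap X_B$.
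\end{proof}

Next we move $x$ so that exactly one more hyperplane goes missing.

\begin{lemma}
\label{lem:wall}
Suppose that $\CA(B,x)$ is not empty. Then there are a root $\gamma\in\Gamma_B\setminus\Gamma_B(x)$ and a regular point $z\in E_{B\cup\{\gamma\}}$ such that $\Gamma_B(z)=\Gamma_B(x)\cup\{\gamma\}$.
\end{lemma}

\begin{proof}
Let $R$ be the open convex polyhedron in $E_B$ consisting of all $u$ with
\[
(\gamma,u)>1\ \text{ for }\gamma\in\Gamma_B(x),
\qquad
(\gamma,u)<1\ \text{ for }\gamma\in\Gamma_B\setminus\Gamma_B(x).
\]
By Lemma \ref{lem:missing}, $\CA(B,u)=\CA(B,x)$ for all $u\in R$. For $u\in E_B$ and $c>1$, put $u_c:=\rho_B+c(u-\rho_B)\in E_B$. If $\gamma\in\Gamma_B(u)$, then \eqref{eq:rho} gives
\begin{equation}
\label{eq:dilate}
(\gamma,u_c)=c\,(\gamma,u)-(c-1)(\gamma,\rho_B)\ge c>1 .
\end{equation}
In particular, $x_c\in R$ for $c$ close to $1$, so $R$ is not empty.

A root outside $\Phi_B$ is not constant on $E_B$. As $R$ is open, we can thus choose $u\in R$ with $(\alpha,u-\rho_B)\ne0$ for all $\alpha\in\Phi\setminus\Phi_B$. For large $c$ the arrangement $\CA(B,u_c)$ is then empty, and so $u_c\notin R$. Yet by \eqref{eq:dilate}, $u_c$ satisfies all the inequalities indexed by $\Gamma_B(x)$. So these inequalities alone do not define $R$. A non-empty open polyhedron is defined by the inequalities belonging to its facets. Consequently, for some $\gamma\in\Gamma_B\setminus\Gamma_B(x)$, the hyperplane $E_{B\cup\{\gamma\}}$ of $E_B$ supports a facet. That is, the closure $\overline R$ contains a non-empty open subset $F$ of $E_{B\cup\{\gamma\}}$.

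A root which is constant on $E_{B\cup\{\gamma\}}$ lies in $\Phi_{B\cup\{\gamma\}}$, and its value there is its height with respect to $B\cup\{\gamma\}$. This height is never $0$, and it is $1$ only for the members of $B\cup\{\gamma\}$. By avoiding finitely many proper affine subspaces of $E_{B\cup\{\gamma\}}$, we can therefore choose $z\in F$ with
\[
(\alpha,z)\notin\{0,1\}\quad\text{for all }\alpha\in\Phi\setminus(B\cup\{\gamma\}).
\]
Then $z$ is regular. Since $z\in\overline R$, it satisfies all the strict inequalities defining $R$ except the one for $\gamma$, where $(\gamma,z)=1$. Thus $\Gamma_B(z)=\Gamma_B(x)\cup\{\gamma\}$.
\end{proof}

The results of the Introduction now follow.

\begin{proof}[Proof of Theorem \ref{thm:ABx}]
We use induction on the number of hyperplanes of $\CA:=\CA(B,x)$, for all $B$ and $x$ at once. We may assume that $\CA$ is not empty. Take $\gamma$ and $z$ from Lemma \ref{lem:wall}, and put $H_0:=H_\gamma\cap X_B=X_{B\cup\{\gamma\}}$. Lemma \ref{lem:missing}, applied to $x$ and to $z$, shows that $H_0\in\CA$ and
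\[
\CA'=\CA\setminus\{H_0\}=\CA(B,z).
\]
Intersecting the members of $\CA'$ with $H_0$, we obtain
\[
\CA''=\{H_\alpha\cap X_{B\cup\{\gamma\}}\mid\alpha\in\Phi,\ |(\alpha,z)|<1\}=\CA(B\cup\{\gamma\},z).
\]
Both have fewer hyperplanes than $\CA$, so both are inductively free. As $z$ is regular, Corollary \ref{cor:chi} applies to $(B,z)$ and to $(B\cup\{\gamma\},z)$. It yields
\[
\chi(\CA',t)=\bigl(t-\hgt_z(\gamma)+1\bigr)\,\chi(\CA'',t).
\]
Hence $\exp\CA''\subseteq\exp\CA'$ by \eqref{eq:factor}, and $\CA$ is inductively free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:shi} and Theorem \ref{thm:ABx}, $\CA_\CI$ is inductively free. Its exponents are given by \eqref{eq:factor} and Proposition \ref{prop:chi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hereditary}]
Let $X$ be an intersection of hyperplanes of $\CA(\Phi)$, and let $B$ be a base of $\Phi\cap X^\perp$. Then $B$ is a partial base with $X_B=X$. By \eqref{eq:rho}, $\Gamma_B(\rho_B)$ is empty. So $\CA(\Phi)^X=\CA(B,\rho_B)$ by Lemma \ref{lem:missing}, and Theorem \ref{thm:ABx} applies.
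\end{proof}

We close with one step of the induction in which the positive system changes.

\begin{example}
Let $\Phi=\{\pm e_i\pm e_j\mid i<j\}$ be of type $D_4$ with its usual positive system, and let $B$ consist of the highest root $e_1+e_2$. Then $\CA=\CA(B,\rho_B)$ is the full restriction of $\CA(\Phi)$ to $X_B$. It has seven hyperplanes.

In Lemma \ref{lem:wall} we may take $\gamma=e_1-e_2$ and $z=(1,0,\frac12,\frac14)$. This point is not dominant. In $\Phi_z^+$, both $e_1+e_2$ and $e_1-e_2$ have height $3$. The eight roots with $0<(\alpha,z)<1$ have height partition $(4,3,1)$, so $\exp\CA(\varnothing,z)=\{1,2,2,3\}$. Corollary \ref{cor:chi} removes one exponent $2$ for $\CA'$ and two for $\CA''$. Thus $\exp\CA'=\{1,2,3\}$ and $\exp\CA''=\{1,3\}$, and the addition theorem gives $\exp\CA=\{1,3,3\}$.
\end{example}

\begin{thebibliography}{AHM$^+$20}

\bibitem[ABC$^+$16]{ABCHT}
T.~Abe, M.~Barakat, M.~Cuntz, T.~Hoge, and H.~Terao,
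\emph{The freeness of ideal subarrangements of Weyl arrangements},
J. Eur. Math. Soc. \textbf{18} (2016), 1339--1348.

\bibitem[AHM$^+$20]{AHMMS}
T.~Abe, T.~Horiguchi, M.~Masuda, S.~Murai, and T.~Sato,
\emph{Hessenberg varieties and hyperplane arrangements},
J. Reine Angew. Math. \textbf{764} (2020), 241--286.

\bibitem[BC12]{BC12}
M.~Barakat and M.~Cuntz,
\emph{Coxeter and crystallographic arrangements are inductively free},
Adv. Math. \textbf{229} (2012), 691--709.

\bibitem[Bou68]{Bou68}
N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI},
Hermann, Paris, 1968.

\bibitem[CRS19]{CRS19}
M.~Cuntz, G.~R\"ohrle, and A.~Schauenburg,
\emph{Arrangements of ideal type are inductively free},
Internat. J. Algebra Comput. \textbf{29} (2019), 761--773; arXiv:1711.09760.

\bibitem[Dou99]{Dou99}
J.~M.~Douglass,
\emph{The adjoint representation of a reductive group and hyperplane arrangements},
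Represent. Theory \textbf{3} (1999), 444--456.

\bibitem[HO97]{HO97}
G.~J.~Heckman and E.~M.~Opdam,
\emph{Yang's system of particles and Hecke algebras},
Ann. of Math. (2) \textbf{145} (1997), 139--173.

\bibitem[Kos59]{Kos59}
B.~Kostant,
\emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group},
Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[MR21]{MR21}
P.~M\"ucksch and G.~R\"ohrle,
\emph{Accurate arrangements},
Adv. Math. \textbf{383} (2021), 107702; arXiv:2003.01435.

\bibitem[OT92]{OT92}
P.~Orlik and H.~Terao,
\emph{Arrangements of hyperplanes},
Springer-Verlag, 1992.

\bibitem[OT93]{OT93}
P.~Orlik and H.~Terao,
\emph{Coxeter arrangements are hereditarily free},
T\^ohoku Math. J. \textbf{45} (1993), 369--383.

\bibitem[R\"oh17]{Roe17}
G.~R\"ohrle,
\emph{Arrangements of ideal type},
J. Algebra \textbf{484} (2017), 126--167; arXiv:1606.00617.

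\bibitem[Shi97]{Shi97}
J.-Y.~Shi,
\emph{The number of $\oplus$-sign types},
Quart. J. Math. Oxford Ser. (2) \textbf{48} (1997), 93--105.

\bibitem[Som05]{Som05}
E.~Sommers,
\emph{$B$-stable ideals in the nilradical of a Borel subalgebra},
Canad. Math. Bull. \textbf{48} (2005), 460--472.

\bibitem[ST06]{ST06}
E.~Sommers and J.~Tymoczko,
\emph{Exponents for $B$-stable ideals},
Trans. Amer. Math. Soc. \textbf{358} (2006), 3493--3509.

\end{thebibliography}

\end{document}
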